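\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Int}{\operatorname{int}}

\title{TQFTs do not detect simple connectivity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct uncountably many contractible open $3$-manifolds that are not simply connected at infinity, yet have the same invariant at infinity as $\R^3$, in the sense of Funar, for every reduced TQFT over every field. Their Kauffman bracket skein module is also that of $\R^3$ whenever $A$ is a root of unity, in any commutative ring. In Section \ref{Sec:Generic}, we show that over $\Q(A)$ it has infinite dimension. Skein theory thus separates these manifolds from $\R^3$, but the difference disappears at every root of unity.
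\end{abstract}
\maketitle

\section{Introduction}

Whitehead \cite{Whi} found a contractible open $3$-manifold $Wh$ that is not homeomorphic to $\R^3$, and McMillan \cite{McM} found uncountably many. They differ from $\R^3$ at their end. An open manifold $W$ is \emph{simply connected at infinity} if every compact set $K$ lies in a compact set $K'$ such that all loops in $W\setminus K'$ are null-homotopic in $W\setminus K$. The space $\R^3$ has this property, and $Wh$ does not.

Quantum topology gave two other ways of telling $Wh$ from $\R^3$ in the 1990s. Funar \cite{Fun} used topological quantum field theories, and Hoste and Przytycki \cite{HP} used skein modules.

\subsection{Quantum invariants of open 3-manifolds}

A \emph{TQFT} over a field $\Bbbk$ is a symmetric monoidal functor $Z$ from oriented $3$-dimensional cobordisms to $\Bbbk$-vector spaces. It is \emph{reduced} if $\dim Z(S^2)=1$. We also consider the Reshetikhin--Turaev theories of complex modular categories. Because of the anomaly, they satisfy the gluing axiom up to non-zero scalars, which does not affect the isomorphism class of the space below.

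\begin{definition}[\cite{Fun}]
Let $W$ be an open oriented $3$-manifold, exhausted by compact submanifolds $V_n\subset\Int V_{n+1}$. Its \emph{invariant at infinity} is
\[
Z_\infty(W)=\varinjlim Z(\partial V_n),
\]
where the maps are induced by the cobordisms $V_{n+1}\setminus\Int V_n$.
\end{definition}

Any two exhaustions can be interlaced, so the limit depends only on $W$. For instance, $Z_\infty(\R^3)=Z(S^2)$.

\begin{theorem}[\cite{Fun}]\label{Thm:Funar}
If a contractible open $3$-manifold $W$ is simply connected at infinity, then $\dim Z_\infty(W)\leq1$ for every reduced TQFT. For the $\mathfrak{sl}_2$ theory in level $4$, one has $\dim Z_\infty(Wh)>1$.
\end{theorem}

Funar suggested on this basis that $Z_\infty$ is a good test for simple connectivity at infinity. This raises the question of the converse: if $W$ is not simply connected at infinity, does some reduced TQFT see it? We know of no earlier answer, and we will show that the answer is negative.

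Now let $\Lambda$ be a commutative ring with a unit $A$. The Kauffman bracket skein module $\Sk(W;\Lambda)$ is the $\Lambda$-module generated by the isotopy classes of framed links in $W$, with relations
\[
L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L .
\]
For $W=\R^3$ it is free of rank one on the empty link $\emptyset$.

\begin{theorem}[\cite{HP}, see also {\cite[Theorem 2.3(f)]{Prz}}]
The module $\Sk(Wh;\Z[A^{\pm1}])$ is infinitely generated and torsion free, but not free.
\end{theorem}

At a root of unity, the skein module keeps the negligible part that the Reshetikhin--Turaev theory discards, which carries for example Kashaev's invariant. It could therefore succeed where the TQFTs fail. Our examples defeat it as well.

\subsection*{The knots}

Let $K_p$ be the twist knot with $p\in\Z$ full twists, with the conventions of \cite{Mas}. It is obtained from one component of the Whitehead link by twisting $p$ times along the other. The knot $K_0$ is the unknot $U$, and the Alexander polynomial of $K_p$ is $1+p(t-2+t^{-1})$.

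\begin{definition}
For $M\geq2$, let $Y_M$ be the cable of $K_M\#K_{-M}$ that runs $M$ times along the longitude and once along the meridian.
\end{definition}

The same cable of $U$ is $U$. The knot $Y_M$ is non-trivial, since
\begin{equation}\label{eq:Alex}
\Delta_{Y_M}(t)=1-M^2\,(t^M-2+t^{-M})^2 .
\end{equation}

\subsection*{The manifolds}

Write $N(\cdot)$ for a tubular neighborhood and $E(\cdot)$ for an exterior. A \emph{step} is a link $P\cup Q\subset S^3$ whose two components are unknotted. It defines an inclusion of solid tori $N(P)\subset E(Q)$. We use two kinds of steps.
\begin{itemize}
\item The \emph{cable step} $\mathsf C_p$, for an odd prime $p$. Here $P$ is the closure of the braid $\sigma_1\cdots\sigma_{p-1}$ and $Q$ is its axis.
\item The \emph{Bing step} $\mathsf B(Y)$, for a knot $Y$. Start from the Borromean rings $P\cup Q\cup\eta$. Replace $N(\eta)$ by $E(Y)$, gluing the meridian of $Y$ to the longitude of $\eta$ and the longitude of $Y$ to the meridian of $\eta$. Then $P\cup Q$ becomes the Bing double of $Y$.
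\end{itemize}
The curve $\eta$ bounds a disc that misses $Q$ and meets $P$ twice. So $\mathsf B(Y)$ is also obtained from the unlink $\mathsf B(U)$ by tying these two strands of $P$ in the $0$-framed knot $Y$, inside a ball of $E(Q)$.

All unknotted solid tori in $S^3$ are isotopic. A sequence of steps therefore yields unknotted solid tori $V_1\subset V_2\subset\cdots\subset S^3$ such that $V_n\subset V_{n+1}$ is the inclusion given by the $n$-th step.

\begin{definition}
Let $\Pi$ be any set of odd primes. Choose a sequence of steps in which $\mathsf B(Y_{m!})$ occurs once for each $m\geq2$, the step $\mathsf C_p$ occurs infinitely often for each $p\in\Pi$, and no other step occurs. We set $W_\Pi=\bigcup_nV_n$.
\end{definition}

\subsection*{The results}

We first check that these manifolds are as exotic as Whitehead's.

\begin{theorem}\label{Thm:Topology}
Each $W_\Pi$ is a contractible open subset of $S^3$ that is not simply connected at infinity. If $\Pi\neq\Pi'$, then $W_\Pi$ and $W_{\Pi'}$ are not homeomorphic.
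\end{theorem}

Our main theorem applies to all of these uncountably many manifolds.

\begin{theorem}\label{Thm:Main}
Let $W=W_\Pi$.
\begin{enumerate}
\item $Z_\infty(W)\cong Z_\infty(\R^3)$ whenever $Z$ is a reduced TQFT over any field, a TQFT over a field of positive characteristic, or a Reshetikhin--Turaev theory.
\item If $\Lambda$ is any commutative ring and $A\in\Lambda$ is a root of unity, then $\Sk(W;\Lambda)$ is free of rank one on $\emptyset$.
\end{enumerate}
\end{theorem}

The situation changes for a generic parameter.

\begin{theorem}\label{Thm:Generic}
The vector space $\Sk(W_\Pi;\Q(A))$ has infinite dimension.
\end{theorem}

\begin{remark}
Two cases are not settled here. We do not treat non-reduced TQFTs in characteristic zero, which also lie outside Theorem \ref{Thm:Funar}. Nor do we know whether the skein module over $\Z[A^{\pm1}]$ separates every other contractible open $3$-manifold from $\R^3$. By Proposition \ref{Prop:Unknot}, this would imply that finitely many colored Jones polynomials detect the unknot.
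\end{remark}

For Theorem \ref{Thm:Main}(1) we use that twisting by a multiple of the order of a Dehn twist goes unnoticed. For Reshetikhin--Turaev invariants this principle is due to Lackenby \cite{Lac}; see also Gilmer \cite{Gil}. To apply it to theories that are only given axiomatically, we need the following result. Its proof adapts a counting argument of Etingof and Penneys \cite{EP} for braided categories.

\begin{theorem}\label{Thm:Order}
If the TQFT $Z$ is reduced, or if $\Bbbk$ has positive characteristic, then Dehn twists act on $Z(T^2)$ with finite order.
\end{theorem}

Twisting is not enough for Theorem \ref{Thm:Main}(2), because a full twist on many strands need not have finite order in the Temperley--Lieb algebra at a root of unity. The cable and the connected sum in $Y_M$ deal with this. The cable discards all colors but those congruent to $\pm1$ modulo $M$, and on these the errors of $K_M$ and $K_{-M}$ cancel. That cables behave differently when the number of strands shares a factor with the order of the root of unity was observed for Kashaev's invariant by L\^e and Tran \cite{LT}.

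Let $TL_r$ be the Temperley--Lieb algebra on $r$ strands, a free $\Z[A^{\pm1}]$-module. For a knot $K$, let $K^{(r)}\in TL_r$ be the tangle obtained by tying $r$ parallel strands in $K$ with framing zero.

\begin{theorem}\label{Thm:Knots}
For all $M\geq2$ and $r\geq0$, we have $Y_M^{(r)}\equiv 1\pmod{A^{4M}-1}$ in $TL_r$.
\end{theorem}

Section \ref{Sec:Topology} proves Theorem \ref{Thm:Topology}, and Section \ref{Sec:Order} proves Theorem \ref{Thm:Order}. In Section \ref{Sec:Jones} we study the colored Jones polynomials of $Y_M$ near roots of unity, and in Section \ref{Sec:Tying} we deduce Theorem \ref{Thm:Knots}. The main theorem follows in Section \ref{Sec:Concl}. Section \ref{Sec:Generic} is devoted to the generic parameter.

\section{The topology of \texorpdfstring{$W_\Pi$}{W}}\label{Sec:Topology}

Let $V$ be a solid torus in the interior of a solid torus $V'$. The \emph{index} $i(V,V')$ is the minimal number of intersections of a core of $V$ with a meridian disc of $V'$. It vanishes exactly when $V$ lies in a ball of $V'$. By a theorem of Schubert \cite{Sch}, nested solid tori satisfy
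\[
i(V,V'')=i(V,V')\,i(V',V'').
\]

\begin{lemma}\label{Lemma:Index}
The step $\mathsf C_p$ has index $p$. If $Y$ is non-trivial, then $\mathsf B(Y)$ has index $2$ and linking number zero. In both cases $E(P\cup Q)$ has incompressible boundary.
\end{lemma}

\begin{proof}
The index of a closed $p$-braid is $p$. The exteriors of the Borromean rings and of $Y$ are irreducible with incompressible boundary. Their union along a torus is thus irreducible, so $\mathsf B(Y)$ is non-split and its index is not zero. In the Borromean rings, $Q$ bounds a disc that misses $\eta$ and meets $P$ in two points of opposite signs. This disc persists in $\mathsf B(Y)$. Hence the linking number is zero, and the index is even and at most $2$. Finally, the exterior of a non-split two-component link has incompressible boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Topology}]
At each Bing step the inclusion $V_n\subset V_{n+1}$ is null-homotopic. There are infinitely many such steps, so all homotopy groups of $W_\Pi$ vanish and $W_\Pi$ is contractible.

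By Lemma \ref{Lemma:Index} and van Kampen's theorem, $\pi_1(\partial V_n)$ injects into $\pi_1(W_\Pi\setminus\Int V_1)$ for every $n$. These tori leave every compact set, so $W_\Pi$ is not simply connected at infinity.

To separate the manifolds we follow McMillan \cite{McM}. Suppose that $p\in\Pi\setminus\Pi'$, and that $W_\Pi=\bigcup V_n$ is identified with $W_{\Pi'}=\bigcup V'_n$ by a homeomorphism, which we may take to be smooth. Choose $a$ with $V'_1\subset\Int V_a$, then $b>a$ such that $p$ divides $i(V_a,V_b)$, then $c$ with $V_b\subset\Int V'_c$. By multiplicativity, $p$ divides $i(V'_1,V'_c)$. This is impossible, since $i(V_1',V_c')$ is a product of primes in $\Pi'\cup\{2\}$.
\end{proof}

\section{The order of a Dehn twist in a TQFT}\label{Sec:Order}

Let $Z$ be a TQFT. All its state spaces are finite dimensional. We write $\Sigma_g$ for the closed surface of genus $g$ and put $\cV=Z(S^1\times S^1)$. Let $\tau$ be the automorphism of $\cV$ induced by the Dehn twist along $\gamma=\{*\}\times S^1$. All Dehn twists of the torus are conjugate, so it is enough to study $\tau$.

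The first lemma is a standard determinant argument, in the spirit of Vafa's \cite{Vaf}.

\begin{lemma}\label{Lemma:Eigen}
The eigenvalues of $\tau$ are roots of unity.
\end{lemma}

\begin{proof}
Attach three $1$-handles to the top of $T^2\times[0,1]$, away from $\gamma$. The resulting map $\cV\to Z(\Sigma_4)$ intertwines the Dehn twists along $\gamma$. It is injective, because three cancelling $2$-handles give a left inverse. We may therefore work in $Z(\Sigma_4)$.

Cutting $\Sigma_4$ along $\gamma$ gives a surface of genus $3$ with two boundary circles. Its mapping class group $G$ is perfect \cite[Theorem 5.2]{FM} and acts on $Z(\Sigma_4)$. The twist along $\gamma$ is the action of a boundary twist, which is central in $G$. Over $\overline\Bbbk$, the group $G$ thus preserves the generalized eigenspace of each eigenvalue $\lambda$ of this twist. The determinant on that space is a character of $G$, hence trivial. So $\lambda^d=1$, where $d$ is the dimension of the space.
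\end{proof}

\subsection*{The algebra of the torus}

The assignment $F\mapsto Z(F\times S^1)$ is a $2$-dimensional TQFT. It makes $\cV$ a commutative Frobenius algebra, with unit $1=Z(D^2\times S^1)$ and counit $\varepsilon$. The product comes from $F\times S^1$ with $F$ a pair of pants. Twisting along an annulus $\alpha\times S^1$, where the arc $\alpha\subset F$ joins one input to the output, gives $\tau(ab)=\tau(a)b$. Hence $\tau$ is multiplication by $\tau(1)$.

An oriented framed knot in the interior of a $3$-manifold has a neighborhood identified with $D^2\times S^1$. To \emph{insert} $a\in\cV$ on the knot is to remove this neighborhood and evaluate $Z$ with $a$ in place of $1$. Inserting $a$ and $b$ on two parallel copies of a framed knot is the same as inserting $ab$ on the knot. Inserting $a$ on $\{*\}\times S^1\subset S^2\times S^1$, with the product framing, gives $\varepsilon(a)$.

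\begin{lemma}\label{Lemma:Growth}
If $\Bbbk$ has characteristic zero, then $\dim Z(\Sigma_g)$ grows at most exponentially in $g$.
\end{lemma}

\begin{proof}
Let $H\in\cV$ be the vector of $F\times S^1$, with $F$ a one-holed torus. Then
\[
\dim Z(\Sigma_g)=Z(\Sigma_g\times S^1)=\varepsilon(H^g).
\]
The minimal polynomial of $H$ gives a monic linear recurrence for this sequence of integers. Applying a $\Q$-linear retraction $\Bbbk\to\Q$ to its coefficients gives one over $\Q$.
\end{proof}

\begin{proposition}\label{Prop:SquareZero}
Suppose that $Z$ is reduced and that $\Bbbk$ has characteristic zero. If $a\in\cV$ and $a^2=0$, then $\varepsilon(a)=0$.
\end{proposition}

\begin{proof}
The space $Z(S^2)$ is a one-dimensional Frobenius algebra whose unit is the vector of the ball. Hence $Z(S^3)\neq0$, and
\[
Z(X\#X')=Z(X)\,Z(X')/Z(S^3)
\]
for closed manifolds, with or without insertions. Also $Z(S^2\times S^1)=1$.

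Fix $n$, and choose a braid $b_\pi$ for each permutation $\pi$ of $n$ letters. Write $S^3$ as a union of two balls. Put the tangle $b_\pi$ in the first and $b_\rho^{-1}$ in the second, so that they form the closure of $b_\pi b_\rho^{-1}$. The boundary of the exterior of either tangle consists of a fixed $2n$-holed sphere and $n$ annuli. Double each exterior along its annuli. This gives manifolds $X_\pi$ and $X'_\rho$ bounded by the double of the holed sphere, which is a fixed surface $\Sigma_{2n-1}$. Their union is the double of the exterior of the closed braid.

Insert $a$ on the core of each of the $n$ annuli in $X_\pi$. These cores are framed by the annuli and oriented as meridians of the oriented braid. We get vectors $v_\pi\in Z(\Sigma_{2n-1})$, and the manifolds $X_\rho'$ give linear forms $w_\rho$ on the same space.

If $\pi\neq\rho$, some component of the closed braid contains two strands of $b_\pi$. The two corresponding cores are parallel on the torus around this component. Since $a^2=0$, we get $w_\rho(v_\pi)=0$.

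If $\pi=\rho$, the closed braid is an unlink. The double of its exterior is a connected sum of $2n-1$ copies of $S^2\times S^1$, and $n$ of them carry an insertion of $a$ on $\{*\}\times S^1$. Thus
\[
w_\pi(v_\pi)=\varepsilon(a)^n\,Z(S^3)^{2-2n}.
\]
If $\varepsilon(a)\neq0$, the $v_\pi$ are therefore linearly independent, and $\dim Z(\Sigma_{2n-1})\geq n!$ for all $n$. This contradicts Lemma \ref{Lemma:Growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Order}]
By Lemma \ref{Lemma:Eigen}, some power of $\tau$ is unipotent. In positive characteristic, unipotent matrices have finite order and we are done.

Suppose that $Z$ is reduced and that the characteristic is zero. If $a^2=0$, then $(ab)^2=0$ for every $b\in\cV$. Proposition \ref{Prop:SquareZero} gives $\varepsilon(ab)=0$ for every $b$, and so $a=0$ by non-degeneracy. Hence $\cV$ has no non-zero nilpotent element. If $\tau^d$ is unipotent, then $\tau(1)^d-1$ is nilpotent, so $\tau^d$ is the identity.
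\end{proof}

\section{The colored Jones polynomials of \texorpdfstring{$Y_M$}{Y}}\label{Sec:Jones}

\subsection*{Preliminaries}

Put $q=A^4$, $\{n\}=A^{2n}-A^{-2n}$ and $\{n\}!=\{1\}\cdots\{n\}$. The skein module of the solid torus is $\Z[A^{\pm1}][z]$, where $z^i$ stands for $i$ parallel cores. Set
\[
\lambda_i=-A^{2i+2}-A^{-2i-2},\qquad S_k(z)=\prod_{i=0}^{k-1}(z^2-\lambda_i^2).
\]
Since $\lambda_{n-1}^2-\lambda_{j-1}^2=\{n+j\}\{n-j\}$, we have
\[
s_k(n):=S_k(\lambda_{n-1})=\prod_{j=1}^k\{n+j\}\{n-j\},
\]
which is zero for $k\geq n\geq1$.

Let $J_K(n)$ be the colored Jones polynomial of the $0$-framed knot $K$ in the $n$-dimensional color, normalized by $J_U(n)=1$. It is multiplicative under connected sum. We need three known formulas.

\begin{theorem}\label{Thm:Formulas}
\begin{enumerate}
\item \textup{(Habiro \cite{Hab})} There are $C_k(K)\in\Z[q^{\pm1}]$, with $C_0(K)=1$, such that $J_K(n)=\sum_{k\geq0}C_k(K)\,s_k(n)$ for all $n\geq1$.
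\item \textup{(Masbaum \cite[Theorem 5.1]{Mas})} For every $p\in\Z$,
\[
C_k(K_p)=A^{k(k+3)}\sum_{l=0}^k(-1)^l\,q^{\,p\,l(l+1)}\,\frac{\{2l+1\}\,\{k\}!}{\{k+l+1\}!\,\{k-l\}!}.
\]
\item \textup{(Rosso--Jones \cite{RJ}, Morton \cite{Mor})} Let $K'$ be the cable of $K$ that runs $M\geq2$ times along the longitude and once along the meridian. There are signed powers $\gamma_{n,j}$ of $A$, independent of $K$, such that
\[
\{n\}\,J_{K'}(n)=\sum_{j=1-n,\,3-n,\,\dots,\,n-1}\gamma_{n,j}\,\{Mj+1\}\,J_K(|Mj+1|).
\]
\end{enumerate}
\end{theorem}

In this section and the next, we fix $M\geq2$ and a complex number $\xi$ with $\xi^{4M}=1$. We let $N$ be the order of $\xi^4$, so that $N$ divides $M$. Let $v$ be the order of vanishing at $A=\xi$ of a rational function, with $v(0)=\infty$. For $n\neq0$, we have $v(\{n\})=1$ if $N$ divides $n$, and $v(\{n\})=0$ otherwise.

\subsection*{Vanishing to second order}

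\begin{lemma}\label{Lemma:Sum}
If $n\geq1$ and $n\equiv\pm1\pmod N$, then $v\big(J_{K_M\#K_{-M}}(n)-1\big)\geq2$.
\end{lemma}

\begin{proof}
For $k\geq1$, the product $s_k(n)$ contains $\{n+1\}\{n-1\}$, so $v(s_k(n))\geq1$. For $k\geq N$ we have $v(s_k(n))\geq2$, since each of the lists $n+1,\dots,n+N$ and $n-1,\dots,n-N$ contains a multiple of $N$.

Let $1\leq k<N$. We have $C_k(K_0)=0$ and $q^x+q^{-x}-2=\{x\}^2$. So Theorem \ref{Thm:Formulas}(2), for $p=M,-M,0$, gives
\[
C_k(K_M)+C_k(K_{-M})=A^{k(k+3)}\sum_{l=0}^k(-1)^l\,\{Ml(l+1)\}^2\,\frac{\{2l+1\}\,\{k\}!}{\{k+l+1\}!\,\{k-l\}!}.
\]
As $k-l<N$ and $k+l+1<2N$, each fraction has at most a simple pole at $\xi$. Therefore $v\big(C_k(K_M)+C_k(K_{-M})\big)\geq1$.

Put $\alpha_\pm=J_{K_{\pm M}}(n)-1$. By Theorem \ref{Thm:Formulas}(1) and these estimates, $v(\alpha_\pm)\geq1$ and $v(\alpha_++\alpha_-)\geq2$. The quantity in the statement is $\alpha_++\alpha_-+\alpha_+\alpha_-$.
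\end{proof}

\begin{proposition}\label{Prop:Second}
For every $n\geq1$, we have $v\big(\{n\}(J_{Y_M}(n)-1)\big)\geq2$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{Thm:Formulas}(3) to $K_M\#K_{-M}$ and to $U$, and subtract:
\[
\{n\}\big(J_{Y_M}(n)-1\big)=\sum_j\gamma_{n,j}\,\{Mj+1\}\big(J_{K_M\#K_{-M}}(|Mj+1|)-1\big).
\]
Every color $|Mj+1|$ is congruent to $\pm1$ modulo $N$, so Lemma \ref{Lemma:Sum} applies to each term.
\end{proof}

\begin{proposition}\label{Prop:Coeff}
For $1\leq k<N$, the polynomial $C_k(Y_M)$ vanishes at $A=\xi$.
\end{proposition}

\begin{proof}
Put $w_n=\lambda_{n-1}^2$, and consider the polynomial
\[
G(w)=\sum_{k=1}^{N-1}C_k(Y_M)\prod_{j=1}^k(w-w_j).
\]
Its degree is less than $N$, and $G(w_n)=J_{Y_M}(n)-1$ for $1\leq n\leq N$. By Lagrange interpolation,
\[
G(w)=\sum_{n=1}^N\big(J_{Y_M}(n)-1\big)\prod_{\substack{1\leq j\leq N\\ j\neq n}}\frac{w-w_j}{\{n+j\}\{n-j\}}.
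\]
In these products $N$ never divides $n-j$, and it divides $n+j$ only for $j=N-n$.

For $n<N$, the product has at most a simple pole at $\xi$, while $v(J_{Y_M}(n)-1)\geq2$ by Proposition \ref{Prop:Second}. For $n=N$, the product has no pole, while $v(J_{Y_M}(N)-1)\geq1$. Thus $G$ becomes the zero polynomial at $A=\xi$. The products that define $G$ are monic of distinct degrees, so all their coefficients vanish at $\xi$.
\end{proof}

\section{Tying strands at a root of unity}\label{Sec:Tying}

Let $\Omega_r\in TL_r$ consist of $r$ vertical strands encircled by one $0$-framed loop.

\begin{lemma}\label{Lemma:Tying}
For every knot $K$, we have $K^{(r)}=\sum_{k=0}^{r}C_k(K)\,S_k(\Omega_r)$ in $TL_r$. Moreover, $S_k(\Omega_r)=0$ for $k>r$.
\end{lemma}

\begin{proof}
Since $TL_r$ is free, we may work over $\Q(A)$. There the identity of $TL_r$ is a sum of elements that factor through the Jones--Wenzl idempotents $f_i$ with $i\leq r$; see \cite{KL}. Any tangle can be slid along a knotted tube, or through a loop. It is thus enough to compare the two sides on $f_i$. Tying $f_i$ in $K$ multiplies it by $J_K(i+1)$, and encircling it multiplies it by $\lambda_i$. Now use Theorem \ref{Thm:Formulas}(1) and the fact that $S_k(\lambda_i)=0$ for $k>i$.
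\end{proof}

Let $T_N$ be the Chebyshev polynomial with $T_N(y+y^{-1})=y^N+y^{-N}$. The next lemma follows from the transparency of $T_N$, discovered by Bonahon and Wong \cite{BW}. We recall L\^e's proof of that property \cite{Le}.

\begin{lemma}\label{Lemma:Transparent}
At $A=\xi$, we have $S_N(\Omega_r)=0$ for every $r$.
\end{lemma}

\begin{proof}
Consider skeins in a thickened annulus with one endpoint on each boundary circle. They form an algebra under concatenation of annuli, whose unit is the radial arc. The arc $u$ that winds once around the annulus is invertible. Resolving one crossing shows that a core passing over the radial arc equals $\xi u+\xi^{-1}u^{-1}$, for a suitable direction of $u$. A core passing under it equals $\xi^{-1}u+\xi u^{-1}$. When the core is cabled by $T_N$, these become
\[
\xi^Nu^N+\xi^{-N}u^{-N}\qquad\text{and}\qquad \xi^{-N}u^N+\xi^Nu^{-N},
\]
which differ by the factor $\xi^{2N}=\pm1$.

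A loop cabled by $T_N$ can therefore be pulled across a strand at the cost of a sign. Hence $T_N(\Omega_r)=\pm T_N(\lambda_0)=\pm2$. On the other hand, for $z=y+y^{-1}$,
\[
S_N(z)=\prod_{j=1}^N(y^2-\xi^{4j})(1-y^{-2}\xi^{-4j})=(y^{2N}-1)(1-y^{-2N})=T_N(z)^2-4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Knots}]
Evaluate the formula of Lemma \ref{Lemma:Tying} for $K=Y_M$ at $A=\xi$. The terms with $1\leq k<N$ vanish by Proposition \ref{Prop:Coeff}. The terms with $k\geq N$ vanish by Lemma \ref{Lemma:Transparent}, since $S_N$ divides $S_k$ and the $C_k$ are Laurent polynomials. So the coordinates of $Y_M^{(r)}-1$ in a basis of $TL_r$ vanish at every root $\xi$ of $A^{4M}-1$. This polynomial is monic with simple roots, so it divides them in $\Z[A^{\pm1}]$.
\end{proof}

\section{Proof of the main results}\label{Sec:Concl}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(1)]
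There is $d\geq1$ such that the $d$-th power of a Dehn twist acts on $Z(T^2)$ as a scalar. For TQFTs this is Theorem \ref{Thm:Order}. In a Reshetikhin--Turaev theory, the twist is diagonal in the basis of simple objects, and its eigenvalues are roots of unity by Vafa's theorem \cite{Vaf,Eti}.

Let $M\geq2$ be a multiple of $d$. The exterior $E(K_{\pm M})$ is obtained from $E(K_0)$ by cutting along the torus around the twisting circle and regluing by the $\pm M$-th power of a Dehn twist. The Whitehead link has linking number zero, so the meridian and longitude of the knot are unchanged. Thus $Z(E(K_{\pm M}))=Z(E(U))$, up to a non-zero scalar.

The exterior $E(Y_M)$ is obtained by gluing $E(K_M)$ and $E(K_{-M})$ to the union of a composing space and a cable space. Gluing two copies of $E(U)$ instead gives the exterior of the cable of $U\#U$, which is $U$. Hence, up to a non-zero scalar,
\begin{equation}\label{eq:Same}
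Z(E(Y_M))=Z(E(U)),
\end{equation}
where the boundaries are identified by meridian and longitude.

Form $W^\circ=\bigcup V_n^\circ$ from $W$ by replacing with $E(U)$ the copy of $E(Y_{m!})$ in each Bing step. This replaces each $\mathsf B(Y_{m!})$ by the unlink $\mathsf B(U)$ and leaves the tori $\partial V_n$ in place. At those steps $V_n^\circ$ lies in a ball of $V^\circ_{n+1}$. So $W^\circ$ is an increasing union of balls, and $W^\circ\cong\R^3$.

Since $d$ divides $m!$ for large $m$, equation \eqref{eq:Same} shows that all but finitely many maps of the two direct systems agree up to non-zero scalars. Their limits are therefore isomorphic.
\end{proof}

Identify $\Sk(V_n;\Lambda)$ with $\Lambda[z]$ by means of the $0$-framed core. Links and isotopies are compact, so
\begin{equation}\label{eq:Colimit}
\Sk(W;\Lambda)=\varinjlim\Sk(V_n;\Lambda).
\end{equation}
Let $\beta_Y\colon\Lambda[z]\to\Lambda[z]$ be the linear map induced by the step $\mathsf B(Y)$. The link $\beta_Y(z^i)$ is obtained from $\beta_U(z^i)$ by replacing $2i$ parallel strands with $Y^{(2i)}$. The link $\beta_U(z^i)$ is a trivial link in a ball, so $\beta_U(z^i)=\lambda_0^i\,\emptyset$.

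\begin{proof}[Proof of Theorem \ref{Thm:Main}(2)]
For $m$ large and $M=m!$, we have $A^{4M}=1$ in $\Lambda$. Theorem \ref{Thm:Knots} then gives $\beta_{Y_M}=\beta_U$. So infinitely many maps in \eqref{eq:Colimit} have image $\Lambda\emptyset$, and $\emptyset$ spans $\Sk(W;\Lambda)$. The inclusion $W\subset S^3$ sends it to a basis of $\Sk(S^3;\Lambda)\cong\Lambda$.
\end{proof}

\section{The skein module over \texorpdfstring{$\Q(A)$}{Q(A)}}\label{Sec:Generic}

We now compute $\beta_Y$ for a generic parameter. Put $R_i(z)=\prod_{j=0}^{i-1}(z-\lambda_{2j})$. The $R_i$ form a basis of $\Z[A^{\pm1}][z]$, and the $S_i$ form a basis of its even part. Let $\langle\cdot,\cdot\rangle$ be the bilinear form given by cabling the $0$-framed Hopf link. We use the following facts.
\begin{enumerate}
\item[(a)] $\langle S_i,R_j\rangle$ is non-zero exactly when $i=j$ \cite[Section 1]{Mas}.
\item[(b)] The bracket of the $0$-framed Borromean rings cabled by $R_i,R_j,R_l$ is non-zero exactly when $i=j=l$ \cite[Section 14]{Hab}.
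\item[(c)] $\sum_kC_k(K)|_{A=1}\,(t-2+t^{-1})^k=1/\Delta_K(t)$, as power series in $t-2+t^{-1}$. This is the Melvin--Morton--Rozansky conjecture, proved in \cite{BG}, written in terms of Habiro's expansion.
\end{enumerate}

\begin{proposition}\label{Prop:Degree}
Let $M\geq2$. Over $\Q(A)$, the map $\beta_{Y_M}$ sends every polynomial of degree $i\geq2$ to a polynomial of degree exactly $2i$.
\end{proposition}

\begin{proof}
Write $Y=Y_M$. For $i\geq0$, set $F_i=\sum_{k=0}^{2i}C_k(Y)S_k$, and let $a_i\in\Z[A^{\pm1}]$ be the coefficient of $R_i$ in $F_i$. By Lemma \ref{Lemma:Tying}, $\langle\beta_Y(R_i),R_j\rangle$ is the bracket of the Borromean rings with $P,Q,\eta$ cabled by $R_i,R_j,F_i$. By (b), it vanishes for $j\neq i$, and for $j=i$ it is $a_i$ times a non-zero scalar. The polynomial $\beta_Y(R_i)$ is even, because $P$ is null-homologous in $E(Q)$. So (a) gives
\[
\beta_Y(R_i)=c_i\,a_i\,S_i\qquad\text{with } c_i\in\Q(A)^\times .
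\]
Since $\deg S_i=2i$, it remains to prove that $a_i\neq0$ for $i\geq2$.

Specialize to $A=1$. Put $z=-(y+y^{-1})$, $t=y^2$ and $x=-z-2$. Then $R_l=(-x)^l$, and $S_k=(t-2+t^{-1})^k$ is divisible by $x^k$. By (c), the integer $(-1)^ia_i(1)$ is the coefficient of $x^i$ in $1/\Delta_Y$. By \eqref{eq:Alex},
\[
\frac1{\Delta_Y}=\sum_{j\geq0}M^{2j}D(x)^{2j},\qquad D(x)=T_{2M}(x+2)-2 .
\]
The polynomial $T_{2M}$ is monic, has all its roots in $(-2,2)$, and satisfies $T_{2M}(2)=2$. Hence $D$ has no constant term and has positive coefficients in degrees $1,\dots,2M$. All terms of the series thus contribute non-negatively to $x^i$. For $i\geq2$, the term $j=\lfloor i/2\rfloor$ contributes positively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Generic}]
A cable step sends $z^i$ to a closed braid on $pi$ strands, whose class has degree $pi$. Together with Proposition \ref{Prop:Degree}, this shows that every map in \eqref{eq:Colimit} sends polynomials of degree at least $2$ to polynomials of degree at least $2$. So no non-zero linear combination of $z^2,z^3,\ldots\in\Sk(V_1;\Q(A))$ vanishes in the limit.
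\end{proof}

\begin{remark}
The inclusion in $S^3$ splits $\Sk(W_\Pi;\Z[A^{\pm1}])$ as $\Z[A^{\pm1}]\emptyset\oplus\mathcal K$. The summand $\mathcal K$ has infinite rank by Theorem \ref{Thm:Generic}. By Theorem \ref{Thm:Main}(2), applied to $\Lambda=\Z[A^{\pm1}]/(A^d-1)$, it satisfies $(A^d-1)\mathcal K=\mathcal K$ for every $d\geq1$.
\end{remark}

The same construction relates the generic case to the detection of the unknot.

\begin{proposition}\label{Prop:Unknot}
Suppose that for every $r$ there is a non-trivial knot $Y$ with $J_Y(n)=1$ for all $n\leq r$. Then some contractible open subset of $S^3$ is not simply connected at infinity, and has a skein module over $\Z[A^{\pm1}]$ that is free of rank one.
\end{proposition}

\begin{proof}
If $J_Y(n)=1$ for $n\leq2d+1$, then $C_k(Y)=0$ for $1\leq k\leq2d$. By Lemma \ref{Lemma:Tying}, the maps $\beta_Y$ and $\beta_U$ then agree on polynomials of degree at most $d$.

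Build the solid tori $V_n$ inductively from Bing steps on non-trivial knots. At the $n$-th step, choose the knot so that $\beta_Y=\beta_U$ on the images in $V_n$ of the finitely many skeins $z^i\in\Sk(V_m;\Z[A^{\pm1}])$ with $i,m\leq n$. By \eqref{eq:Colimit}, the skein module of the union is spanned by $\emptyset$. It is free because the union lies in $S^3$. The topological claims follow from Lemma \ref{Lemma:Index}, as in Section \ref{Sec:Topology}.
\end{proof}

\end{document}
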